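\documentclass[10pt]{amsart}
\usepackage{amsfonts, amssymb, amsmath}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{On the best constants in Khintchine's inequality for a fixed number of summands and $p<2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Haagerup found the best lower bound, uniform in $n$, for the $p$-th moment of a normalized sum of $n$ random signs. For $p\le p_0\simeq1.847$ it is attained by two equal coefficients. For $p_0<p<2$ it is approached only as $n\to\infty$, and the best bound for fixed $n$ has remained unknown. We determine this bound for all $n$ and all $p<2$. The minimum is attained by either $2$ or $2\lfloor n/2\rfloor$ equal coefficients, the others being zero. The first alternative always applies if $n\le5$. For $n\ge6$ there is exactly one transition, at an exponent which decreases to $p_0$.
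\end{abstract}

\maketitle

\section{Introduction and main results}

Optimal constants in moment inequalities for weighted sums are usually easier to find when the number of summands is unrestricted, since the Gaussian limit is then available for comparison. Khintchine's inequality for independent random signs $\eps_j$ is the basic example. Szarek \cite{S} proved that the $L_1$-norm of $\sum a_j\eps_j$, $\sum a_j^2=1$, is smallest for two equal coefficients; see Tang and Tkocz \cite{TT} for a recent simple proof. Haagerup \cite{H} extended this to the $L_p$-norms with $0<p\le p_0\simeq1.847$, where $p_0<2$ solves $\Gamma(\frac{p+1}2)=\frac{\sqrt\pi}2$. For $p_0<p<2$ he showed that the infimum over all $n$ is the Gaussian moment. His proof was simplified by Nazarov, Podkorytov \cite{NP} and by Mordhorst \cite{M}.

For a fixed number $n$ of summands and $p\ge3$, the $p$-th moment is maximal for equal coefficients, by the Schur concavity results of Eaton \cite{E} and Komorowski \cite{Ko}. Recent work involving the fourth moment can be found in \cite{BMNO} and \cite{GQ}. Schur monotonicity fails for $p<2$. Brazitikos and Eskenazis \cite{BE} point out that the sharp constant for fixed $n$ and $p_0<p<2$ is unknown. We solve this problem.

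Our approach comes from a related question about volumes. K\"onig \cite{K} studies the hyperplane sections of the $l_p^n$-ball, $p>2$, by a Fourier formula, H\"older's inequality and the distribution function lemma of \cite{NP}, in the tradition of Ball \cite{B}. The resulting integral function of one variable appears to have a single turning point. This leads him to conjecture that, in each dimension, one of two diagonal directions is extremal. For random signs we prove that the corresponding function has a single turning point, and we modify the H\"older step so that this fact determines the extremal direction. Unlike in the case of sections, the answer depends on the parity of $n$.

For a unit vector $a\in S^{n-1}$ let $S_a:=\sum_{j=1}^na_j\eps_j$. For $k\le n$ let $a^{(k)}$ be the vector with $k$ coordinates equal to $1/\sqrt k$ and the others zero, and put
$$M_k(p):=\E|S_{a^{(k)}}|^p=2^{-k}k^{-p/2}\sum_{i=0}^k\binom ki|k-2i|^p .$$
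In particular, $M_2(p)=2^{p/2-1}$. Our main results are the following.

\begin{theorem}\label{th1}
Let $0<p<2$, $n\ge2$ and $m=\lfloor n/2\rfloor$. Then
$$\min_{a\in S^{n-1}}\E\Big|\sum_{j=1}^na_j\eps_j\Big|^p=\min\big(M_2(p),M_{2m}(p)\big).$$
\end{theorem}

\begin{theorem}\label{th2}
For $n\le5$ the minimum equals $2^{p/2-1}$ for all $0<p<2$. There is a strictly decreasing sequence $2>p_3>p_4>\cdots$ with limit $p_0$ such that, for $m\ge3$ and $n\in\{2m,2m+1\}$, the minimum is attained at $a^{(2)}$ if $p\le p_m$ and at $a^{(2m)}$ if $p_m\le p<2$.
\end{theorem}

One has $p_3\simeq1.960$ and $p_4\simeq1.937$. Thus the constant does not change from $n=2m$ to $n=2m+1$. Differentiating at $p=2$, we also find that for $n\ge4$ the entropy $\E S_a^2\ln S_a^2$ is maximal at $a^{(2m)}$.

We describe the proof. Haagerup's formula expresses $\E|S_a|^p$ by an integral of $\prod\cos(a_jt)$. The usual arithmetic-geometric mean inequality with weights $a_j^2$ bounds it from below by an average of the values $h(a_j^2)$ of a function $h$. This is not sharp for fixed $n$, since the small coefficients contribute values of $h$ which are too small.

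We use instead the capped weights $\min(2a_j^2,c)$, where $c$ is chosen so that they sum to one, and we apply them only beyond the first zero of the product. If all $a_j^2\le\frac12$, this gives the single value $h(c)$ as a lower bound, with $\frac1n\le c\le\frac12$. Since $h$ first increases and then decreases, the case of even $n$ follows. For odd $n$ we use in addition that a product of $n$ negative factors is negative. A dominant coefficient is handled by the induction of \cite{NP}.

In Section 2 we state the main technical result, Theorem \ref{th3}, and deduce Theorems \ref{th1} and \ref{th2} from it. Section 3 contains the estimates for $h$, and Section 4 the proof of Theorem \ref{th3}. The numerical constants come from evaluating elementary functions, $\Gamma$ and $\zeta$ at a few points.

\section{Formulas and proofs}

For $p\le p_0$, Theorem \ref{th1} is Haagerup's inequality $\E|S_a|^p\ge2^{p/2-1}$. From now on we assume
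$$1.84\le p<2,\qquad q:=p/2,\qquad d\mu(t):=t^{-p-1}\,dt\ \text{ on }(0,\infty).$$
We also assume $a_1\ge\dots\ge a_n\ge0$ and write $x_j:=a_j^2$. The following formula from \cite{H} results from integrating the identity $|y|^p=C_p\int(1-\cos yt)\,d\mu(t)$, in which $C_p>0$.

\begin{proposition}\label{prop1}
Let $\phi(t):=\prod_{j=1}^n\cos(a_jt)$. Then $\E|S_a|^p=C_pI(a)$, where $I(a):=\int_0^\infty(1-\phi)\,d\mu$.
\end{proposition}

Haagerup's function is
$$h(x):=\int_0^\infty\big(1-|\cos(\sqrt x\,t)|^{1/x}\big)\,d\mu(t),\qquad 0<x\le\tfrac12 .$$
For even $k$ we have $C_ph(1/k)=M_k(p)$.

\begin{theorem}\label{th3}
a) The derivative $h'$ has at most one zero in $(0,\frac12]$. If there is one, $h'$ is positive to the left of it and negative to the right.

b) Let $a\in S^{n-1}$ with $0<x_j\le\frac12$ for all $j$, and define $c$ by
\begin{equation}\label{cap}
\sum_{j=1}^n\min(2x_j,c)=1 .
\end{equation}
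Then $\frac1n\le c\le\frac12$ and $I(a)\ge h(c)$.

c) If moreover $n=2m+1\ge5$ and $c<\frac1{2m}$, then $I(a)\ge h(\frac1{2m})$.
\end{theorem}

To treat $x_1>\frac12$ we use the auxiliary function of Nazarov and Podkorytov \cite{NP},
$$\Phi(x):=2^{q+1}-(3-x)^q\quad(0\le x\le1),\qquad\Phi(x):=(1+x)^q\quad(x\ge1).$$
It is convex on $[0,1]$, and it satisfies $\Phi(x)\ge(1+x)^q$ and, on $[0,2]$, $\Phi(x)+\Phi(2-x)=2\Phi(1)$. We include the details of their induction, since we need it for $p>p_0$ and for a bounded number of summands.

\begin{lemma}\label{lem1}
For $0\le x\le1$ we have $\E|1+\sqrt x\,\eps_1|^p\ge2^{q-1}\Phi(x)$.
\end{lemma}

\begin{proof}
The claim is $G(x):=(1+\sqrt x)^p+(1-\sqrt x)^p+(6-2x)^q\ge G(1)$. With $r=p-1$,
$$\frac{G'(x)}p=\sum_{k\ge0}\binom r{2k+1}x^k-(6-2x)^{(r-1)/2}.$$
The series and the function $(6-2x)^{(r-1)/2}$ are both convex on $[0,1]$, and both equal $2^{r-1}$ at $x=1$. We bound the series from above by its chord and the other function from below by its tangent at $1$. At $x=0$ these lines have the values $r$ and $2^{r-1}(1-\frac{1-r}4)\ge1-(\ln2+\frac14)(1-r)\ge r$. Hence $G'\le0$.
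\end{proof}

\noindent{\bf Proof of Theorem \ref{th1}.}
i) Both $a^{(2)}$ and $a^{(2m)}$ are admissible, so only the lower bound needs proof. Since
\begin{equation}\label{M4}
M_4(p)-M_2(p)=\tfrac18(2^q-2)^2\ge0,
\end{equation}
it suffices to prove $\E|S_a|^p\ge K:=\min(M_2(p),M_{2m}(p))$ for $m\ge2$ and $n\le2m+1$.

Suppose that $x_1\le\frac12$, and delete all zero coordinates. If $c\ge\frac1{2m}$, parts a) and b) of Theorem \ref{th3} give $I(a)\ge h(c)\ge\min(h(\frac12),h(\frac1{2m}))$. If $c<\frac1{2m}$, then $n=2m+1$ and part c) applies. In both cases $\E|S_a|^p\ge K$.

ii) We show by induction on $n$, $2\le n\le2m+1$, that for all real $b_2,\dots,b_n$
\begin{equation}\label{ind}
\E\Big|1+\sum_{j=2}^nb_j\eps_j\Big|^p\ge K\,\Phi(x),\qquad x:=\sum_{j=2}^nb_j^2 .
\end{equation}
This implies the theorem, since $\Phi(x)\ge(1+x)^q$. For each $n$ we may assume $|b_j|\le1$ for all $j$. Indeed, otherwise $x>1$, so \eqref{ind} is the homogeneous inequality, and we can divide by the largest coefficient. The case $n=2$ is then Lemma \ref{lem1}, and the case $x\ge1$ is part i).

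Let $n\ge3$ and $x<1$. Conditioning on $\eps_{n-1}\eps_n$ and using the induction hypothesis, we bound the left side of \eqref{ind} from below by $\frac K2(\Phi(x_-)+\Phi(x_+))$, where $x_\pm=x\pm2|b_{n-1}b_n|\in[0,2)$. If $x_+\le1$, convexity finishes the proof. If $x_+>1$, the interval $[x_-,2-x_+]$ has length $2(1-x)$, and its endpoints are at most $x$ and $1$, respectively. By convexity,
$$\Phi(2-x_+)-\Phi(x_-)\le2(\Phi(1)-\Phi(x)),$$
which again means $\Phi(x_-)+\Phi(x_+)\ge2\Phi(x)$. \hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{th2}.}
The first statement follows from \eqref{M4}. For $m\ge3$ the function $g_m:=\ln(M_{2m}/M_2)$ is strictly convex in $p$. It vanishes at $p=2$ and is non-negative on $(0,p_0]$ by \cite{H}. So if it is negative somewhere in $(p_0,2)$, it has exactly one zero $p_m\in[p_0,2)$, and it is negative precisely on $(p_m,2)$. This is the case for $m=3$, since
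$$M_6/M_2=\tfrac1{16}3^q+\tfrac38(\tfrac43)^q+\tfrac{15}{16}3^{-q},\qquad 2g_3'(2)=\tfrac12\ln\tfrac43-\tfrac18\ln3>0 .$$
For $p=p_m$ we have $h(\frac1{2m})=h(\frac12)$. By Theorem \ref{th3} a), $h$ is then strictly increasing on $(0,\frac1{2m}]$, so $g_{m+1}(p_m)<0$. Hence $p_{m+1}$ exists and $p_{m+1}<p_m$. Finally, for $p_0<p<2$ the Gaussian moment is smaller than $M_2(p)$, so $g_m(p)<0$ for large $m$ by the central limit theorem. Thus $p_m\to p_0$. \hfill$\Box$

\medskip
Part a) of Theorem \ref{th3} rests on the lemma of Nazarov and Podkorytov \cite{NP}. We state it in the variable $\ell=\ln(1/\text{level})$, with $W$ in the role of the difference of two distribution functions.

\begin{proposition}\label{prop2}
Let $W>0$ on $(0,\ell_0)$ and $W<0$ on $(\ell_0,\infty)$. Then $e^{s\ell_0}\int_0^\infty e^{-s\ell}W(\ell)\,d\ell$ is strictly increasing in $s$ wherever the integral converges.
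\end{proposition}

Indeed, $e^{s(\ell_0-\ell)}W(\ell)$ increases in $s$ for every $\ell\ne\ell_0$.

\section{Behavior of $h$}

For $0\le\theta<\frac\pi2$ put $\ell=\ell(\theta):=-\ln\cos\theta$. Write $\cos\theta=\prod_k(1-\theta^2/r_k^2)$ with $r_k=(k-\frac12)\pi$ and $\sum r_k^{-2}=\frac12$. This shows that $\ell$ is a power series in $\theta^2$ with positive coefficients, that $e^{\theta^2/2}\cos\theta$ is decreasing, and that
\begin{equation}\label{prod}
\theta^2\le2\ell\le\theta^2\Big(1+\frac{8\ell}{\pi^2}\Big),\qquad e^{\theta^2/2}\cos\theta\le(1-b^2)e^{b^2}\le1,\quad b:=\frac{2\theta}\pi .
\end{equation}
We split $|\cos|=f_0+f_1$, where $f_0$ is supported on $[0,\frac\pi2]$ and $f_1$ on $[\frac\pi2,\infty)$. Accordingly $h=h_0-h_1$, with
$$h_0(x):=\int\big(1-f_0(\sqrt x\,t)^{1/x}\big)d\mu,\qquad h_1(x):=x^q\tau(1/x),\qquad\tau(s):=\int f_1^s\,d\mu .$$
The function $\tau$ is decreasing, and $\tau(s)=\int_0^{\pi/2}\cos^s\theta\,Z(\theta)\,d\theta$, where
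$$Z(\theta):=\sum_{k\ge1}\big((k\pi-\theta)^{-p-1}+(k\pi+\theta)^{-p-1}\big).$$
We also put $w(\theta):=\theta^{-3}(\frac\theta2-\ell\cot\theta)$.

\begin{lemma}\label{lem2}
(a) The function $w$ is a power series in $\theta^2$ with positive coefficients, and $\frac1{12}\le w\le\frac1{12}+0.06\,\ell$.

(b) We have $Z=\sum_{i\ge0}z_i\theta^{2i}$ with $z_i>0$ and $z_1\ge0.44z_0$. Moreover $Z(\theta)\ge0.0775(1+0.523\,\theta^2)$, also for $p=2$.
\end{lemma}

\begin{proof}
(a) We have $(\theta^3w)'=\ell/\sin^2\theta-\frac12=\frac{\theta^2}4+\cdots$, and both $\ell/\theta^2$ and $\theta^2/\sin^2\theta$ have positive coefficients. Hence $(w-\frac1{12})/\theta^2$ is increasing. It is less than $0.03$ at $\theta=1.35$ and tends to a limit less than $0.0484$ at $\frac\pi2$. Now use $\theta^2\le2\ell$ for $\theta\le1.35$ and $\theta^2\le1.21\,\ell$ for $\theta\ge1.35$.

(b) The binomial series gives $z_i>0$ and
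$$\frac{z_1}{z_0}=\frac{(p+1)(p+2)\,\zeta(p+3)}{2\pi^2\,\zeta(p+1)}\ge\frac{2.84\cdot3.84}{2\pi^2\cdot1.25}>0.44 .$$
Finally, $Z$ decreases in $p$, and for $p=2$ we have $z_0=2\zeta(3)\pi^{-3}$ and $z_1=12\zeta(5)\pi^{-5}$.
\end{proof}

Let $s=1/x\ge2$. We differentiate under the integral sign and substitute $\theta=\sqrt x\,t$ and $d\ell=\tan\theta\,d\theta$. For $h_1$ we also integrate by parts. This yields
\begin{align}
h_0'(x)&=s^{2-q}\int_0^\infty e^{-s\ell}\,w(\theta)\,\theta^{2-p}\,d\ell,\label{d0}\\
h_1'(x)&=s^{1-q}\big(q\tau(s)-s\tau'(s)\big)=s^{2-q}\int_0^\infty e^{-s\ell}\Big(q\int_0^\theta Z+\ell\cot\theta\,Z(\theta)\Big)d\ell .\label{d1}
\end{align}

\begin{proposition}\label{prop3}
For $0<x\le\frac12$ we have
$$h_0'(x)\ge\alpha:=0.0818\qquad\text{and}\qquad q\,h_1(x)\ge0.095\,x^{3/2}.$$
For $0<x\le\frac14$ we have $h'(x)\le0.0846+0.066x-0.126\sqrt x$.
\end{proposition}

\begin{proof}
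i) By \eqref{d0}, $h_0'(x)=\E\big[w(\theta)(s\theta^2)^{1-q}\big]$, where $u=s\ell$ is a standard exponential variable. By \eqref{prod}, $2u/(1+4u/\pi^2)\le s\theta^2\le2u$. Since $\E\ln(2u)>0.1159$, Jensen's inequality gives
$$h_0'(x)\ge\tfrac1{12}\exp\big(-0.08\,(\ln(1+4/\pi^2)-0.1159)\big)>0.0818 .$$
On the other hand, by Lemma \ref{lem2} (a),
\begin{equation}\label{up}
h_0'(x)\le\tfrac1{12}\,2^{1-q}\,\Gamma(2-q)\big(1+0.72(2-q)x\big)\le0.0846+0.066x .
\end{equation}
Here $2^{1-q}\Gamma(2-q)$ is log-convex, so it suffices to evaluate it at $q=0.92$ and $q=1$.

ii) The integrand of $h_1(x)=\int f_1(\sqrt x\,t)^s\,d\mu$ vanishes unless $t^2\ge\pi^2/2$, and there $qt^{2-p}\ge1$. It is therefore enough to bound $h_1$ for $p=2$. Watson's inequality $\Gamma(y+1)/\Gamma(y+\frac12)\le\sqrt{y+1/\pi}$, $y\ge0$, from \cite{W} gives
$$\int_0^{\pi/2}\cos^s\theta\,d\theta\ge\sqrt{\pi/2}\,(s+2/\pi)^{-1/2}.$$
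The mean of $\sin^2\theta$ with respect to the weight $\cos^s\theta$ is $\frac1{s+2}$. By Lemma \ref{lem2} (b) and $s\ge2$,
$$h_1(x)\ge0.0775\sqrt{\tfrac\pi2}\;x\;\frac{1+\frac{0.523}{s+2}}{\sqrt{s+2/\pi}}\ge0.0775\sqrt{\tfrac\pi2}\;x^{3/2}\sqrt{\frac{s+0.523}{s+2/\pi}}\ge0.095\,x^{3/2}.$$

iii) Since $\ell\ge\frac12\sin^2\theta$ and $Z$ is increasing, Chebyshev's inequality gives $-\tau'(s)\ge\frac{\tau(s)}{2(s+2)}$. For $s\ge4$, \eqref{d1} and ii) then yield $h_1'(x)\ge(q+\frac13)s\,h_1(x)\ge0.126\sqrt x$. Together with \eqref{up} this proves the last claim.
\end{proof}

\begin{proposition}\label{prop4}
The function
$$W:=w(\theta)\,\theta^{2-p}-q\int_0^\theta Z-\ell\cot\theta\,Z(\theta)$$
changes sign exactly once in $(0,\frac\pi2)$, from $+$ to $-$.
\end{proposition}

\begin{proof}
i) We show that
$$\frac W\theta=w\,\theta^{1-p}-\Big(\frac q\theta\int_0^\theta Z+\big(\tfrac12-\theta^2w\big)Z\Big)$$
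is strictly decreasing on $(0,1]$. It tends to $+\infty$ at $0$. We have $w(1)\simeq0.10471$ and $w'(1)\simeq0.05531$. Since the coefficients of $w$ are positive, it follows that on $(0,1]$
$$\theta w'/w\le0.53<p-1,\qquad\tfrac12-\theta^2w\ge0.395,\qquad(\theta^2w)'\le0.265\,\theta .$$
The first inequality shows that $w\theta^{1-p}$ decreases. By Lemma \ref{lem2} (b), $Z-z_0\ge0.3\,\theta^2Z$ on $(0,1]$. Differentiating termwise, we see that the derivative of the expression in parentheses is at least
$$\big(\tfrac{2q}3+2\cdot0.395\big)\frac{Z-z_0}\theta-0.265\,\theta Z\ge(0.42-0.265)\,\theta Z>0 .$$

ii) Let $1\le\theta\le1.2$. Then $w\theta^{2-p}\le w(1.2)\,1.2^{0.16}<0.123$. The function $\ell\cot\theta=\frac\theta2-\theta^3w$ is concave and exceeds $0.394$ at both endpoints. By Lemma \ref{lem2} (b), $W<0.123-0.083-0.394\cdot0.118<0$.

iii) Let $\theta\ge1.2$, so that $\ell>1$. The function $\Sigma(\theta):=\theta^{-p-1}+Z(\theta)=\sum_{k\in\mathbb Z}|k\pi+\theta|^{-p-1}$ is convex on $(0,\pi)$ and symmetric about $\frac\pi2$. Hence it decreases on $(0,\frac\pi2]$. Since $q\int_0^{\pi/2}Z=\frac12(\frac\pi2)^{-p}$,
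$$W=q\int_\theta^{\pi/2}\Sigma-\ell\cot\theta\,\Sigma(\theta)<\big(\tfrac\pi2-\theta-\cot\theta\big)\Sigma(\theta)<0 .\qedhere$$
\end{proof}

We also need two Gaussian tail estimates.

\begin{lemma}\label{lem3}
For $T\ge1$ we have
$$\int_T^\infty e^{-t^2/4}\,d\mu\le1.708\,T^{-6},\qquad\int_T^\infty e^{-t^2/8}\,d\mu\le7.23\,T^{-6}.$$
\end{lemma}

\begin{proof}
We may take $p=1.84$. The function $T^6\int_T^\infty e^{-t^2/4}d\mu$ tends to zero at $0$ and at $\infty$. At a critical point it equals $\frac16T^{4.16}e^{-T^2/4}\le\frac16(8.32/e)^{2.08}<1.708$. The second estimate follows by scaling, since $2^{2.08}\cdot1.708<7.23$.
\end{proof}

\section{Proof of Theorem \ref{th3}}

By \eqref{d0} and \eqref{d1}, $h'(1/s)=s^{2-q}\int_0^\infty e^{-s\ell}W\,d\ell$. So part a) follows from Propositions \ref{prop2} and \ref{prop4}. We prove part b) in steps (i)--(iii) and part c) in steps (iv) and (v).

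\medskip
(i) \emph{The weights.} As a function of $c\in[0,2x_1]$, the left side of \eqref{cap} increases strictly from $0$ to $2$. It is at most $1$ for $c=\frac1n$, and at least $\sum x_j=1$ for $c=\frac12$. Thus $c$ is well defined and lies in $[\frac1n,\frac12]$. Put
$$\kappa:=1/c,\qquad y_j:=x_j/c,\qquad\omega_j:=\min(2x_j,c),$$
so that $\sum\omega_j=1$. Call $j$ \emph{large} if $y_j\ge\frac12$, and \emph{small} otherwise.

The indices $1$ and $2$ are large, since otherwise $\sum\omega_j=\omega_1+2(1-x_1)>1$. If $c=\frac12$, it follows that $a=a^{(2)}$ and $I(a)=h(c)$. So we assume $c<\frac12$. From $1-2c=\sum_{j\ge3}\omega_j\le2(1-2x_2)$ we get $x_2\le\frac14+\frac c2$.

Let $v_j:=(x_j-c)^2$ for large $j$ and $v_j:=x_j^2$ for small $j$. In both cases $x_j^2=2cx_j-c\,\omega_j+v_j$. Hence
\begin{equation}\label{ident}
\sigma:=\sum_jx_j^2=c+\sum_jv_j,\qquad\sum_j\omega_jy_j=1-\tfrac12\sum_{j\text{ small}}\omega_j(1-2y_j).
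\end{equation}
In particular, $c\le\sigma\le x_1\le\frac12$.

\medskip
(ii) \emph{Splitting the integral.} Let
$$X:=\max\big(x_2,\tfrac{x_1}9,c\big),\qquad t_1:=\frac\pi{2a_1},\qquad T:=\frac\pi{2\sqrt X}.$$
Then $c\le X\le\frac14+\frac c2$ and $t_1\le T\le3t_1$. On $[t_1,T]$ the first factor of $\phi$ is non-positive and the others are non-negative, so $\phi\le0$ there. Define
$$U_1(t):=\sum_j\omega_jf_1(a_jt)^{1/\omega_j},\qquad U_0(t):=1_{[T,\infty)}(t)\sum_j\omega_jf_0(a_jt)^{1/\omega_j}.$$
By the arithmetic-geometric mean inequality, $\phi\le U_0+U_1$ on $[t_1,\infty)$. Therefore $\Delta:=\int_{t_1}^\infty(U_0+U_1-\phi)\,d\mu\ge0$, and
\begin{equation}\label{split}
I(a)=\int\Big(1-\prod_jf_0(a_jt)\Big)d\mu-\int U_1\,d\mu-\int U_0\,d\mu+\Delta .
\end{equation}

The function $x\mapsto\ell(\sqrt x\,t)/x$ is convex. Jensen's inequality with the weights $x_j$ gives $\prod f_0(a_jt)\le f_0(\sqrt\sigma\,t)^{1/\sigma}$. By Proposition \ref{prop3} and \eqref{ident}, the first integral in \eqref{split} is at least
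$$h_0(\sigma)\ge h_0(c)+\alpha\sum_jv_j .$$
For the second integral we use $\tau(1/\omega_j)\le\tau(\kappa)$, the inequality $y^q\le1+q(y-1)$, Proposition \ref{prop3} and \eqref{ident}:
$$\int U_1\,d\mu=\sum_j\omega_jx_j^q\,\tau(1/\omega_j)\le h_1(c)\sum_j\omega_jy_j^q\le h_1(c)-\sum_j\omega_j\gamma_j .$$
Here $\gamma_j:=0.0475\,c^{3/2}(1-2y_j)$ for small $j$, and $\gamma_j:=0$ for large $j$. Altogether,
\begin{equation}\label{main}
I(a)\ge h(c)+\sum_j\big(\alpha v_j+\omega_j\gamma_j-\omega_jR_j\big)+\Delta,\qquad R_j:=\int_T^\infty f_0(a_jt)^{1/\omega_j}\,d\mu .
\end{equation}

\medskip
(iii) \emph{The remainders.} If $x_j\ge X$, then $R_j=0$. We claim that for $x_j<X$
\begin{equation}\label{rem}
R_j\le\alpha\frac{(X-c)^2}{1-2c}+\alpha\frac{v_j}{\omega_j}+\gamma_j .
\end{equation}
By Lemma \ref{lem3}, $\int_T^\infty e^{-t^2/4}d\mu\le0.114X^3$.

Let $j$ be large and put $b^2=x_j/X$. We apply \eqref{prod} at $\theta=a_jT$ and use that $e^{\theta^2/2}\cos\theta$ decreases and that $\kappa\ge2$. For $t\ge T$ this gives
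$$f_0(a_jt)^\kappa\le(1-b^2)^2\exp\Big(y_j\Big(\frac{2c}X-\frac{t^2}2\Big)\Big)\le(1-b^2)^2\,e^{c/X}\,e^{-t^2/4},$$
because $y_j\ge\frac12$ and $t^2/2>2c/X$. Thus $R_j\le0.114\,Xe^{c/X}(X-x_j)^2$. Since $c\le X$,
$$(1-c)Xe^{c/X}\le(1-c)\big(X+(e-1)c\big)\le(1-c)(0.25+2.22c)\le0.688,$$
and $0.114\cdot0.688<\alpha$. By the Cauchy--Schwarz inequality,
$$R_j\le\alpha\frac{(X-x_j)^2}{1-c}\le\alpha\Big(\frac{(X-c)^2}{1-2c}+\frac{(c-x_j)^2}c\Big),$$
which is \eqref{rem}.

Let $j$ be small. Then $f_0(a_jt)^{1/\omega_j}\le e^{-t^2/4}$, so $R_j\le0.114X^3$. We first show that
\begin{equation}\label{small}
\alpha\frac{v_j}{\omega_j}+\gamma_j=\frac\alpha2\,c\,y_j+0.0475\,c^{3/2}(1-2y_j)\ge0.06\,c^2 .
\end{equation}
The expression is affine in $y_j$. Since $\omega_j\le1-2c$, we have $0\le y_j\le\min(\frac12,\frac{1-2c}{2c})$. Inequality \eqref{small} is clear for $y_j=0$, and for $y_j=\frac12$ if $c\le\frac13$. The remaining endpoint is $y_j=\frac{1-2c}{2c}$ with $c=\frac13+d$ and $0\le d\le\frac16$. There $\sqrt c\ge0.577+0.77d$, and the expression equals
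$$\tfrac\alpha4(1-2c)+0.0475\sqrt c\,(3c-1)\ge0.0068+0.041d+0.1d^2\ge0.06\,c^2 .$$
This proves \eqref{small}. Now put $u=1-2c$, so that $X\le\frac{2-u}4$. By the Cauchy--Schwarz inequality,
$$X^3\le\frac{2-u}4\Big(\frac u\alpha+\frac1{0.06}\Big)\Big(\alpha\frac{(X-c)^2}u+0.06\,c^2\Big).$$
The product of the first two factors is a quadratic in $u$ whose maximum is less than $8.65$. Since $0.114\cdot8.65<1$, \eqref{rem} follows.

We multiply \eqref{rem} by $\omega_j$ and sum over all $j$ with $x_j<X$. The index $j=1$ does not occur. The total contribution of the first term on the right is estimated as follows.
\begin{itemize}
\item If $X=c$, it is zero.
\item If $X=x_2$, only indices $j\ge3$ occur. Their weights sum to at most $1-2c$, so the contribution is at most $\alpha v_2$.
\item If $X=x_1/9$, then $c\le\frac1{18}$ and $(X-c)^2\le v_1/81$. The contribution is at most $\frac{17}{16\cdot81}\alpha v_1$.
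\end{itemize}
In every case \eqref{main} yields
\begin{equation}\label{stab}
I(a)\ge h(c)+0.0807\,c^2(y_1-1)^2+\Delta .
\end{equation}
This proves part b).

\medskip
(iv) \emph{The gain from parity.} Now let $n=2m+1\ge5$ and $2m<\kappa\le2m+1$. Put
$$\delta:=\kappa\,\omega_n\in(0,1],\qquad z:=y_1-1\ge0 .$$
From $1\le2mc+\omega_n$ we get $\kappa-2m\le\delta$. Since $2m\ge\kappa-1$, this gives $\frac1{2m}-c\le\delta c^2/(1-c)$. The upper bound for $h'$ in Proposition \ref{prop3} decreases on $(0,\frac14]$. Its value at $c$ is at most $(1-c)(0.0846-0.066\sqrt c)$, because $0.1506\sqrt c-0.066c\le0.06$ for $c\le\frac14$. Hence
\begin{equation}\label{loss}
h\big(\tfrac1{2m}\big)-h(c)\le\delta c^2L(\kappa),\qquad L(\kappa):=0.0846-\frac{0.066}{\sqrt\kappa}.
\end{equation}
If $z\ge1.03$, then \eqref{stab} and \eqref{loss} already prove c). So let $z\le1.03$.

We estimate $\Delta$ on the interval $\Omega:=[\frac{3\pi}{4a_1},\frac{3\pi}{2a_1}]$. We claim that on $\Omega$
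\begin{equation}\label{point}
U_0+U_1-\phi\ge\min\Big(1,\frac{x_nt^2}4\Big)U_1-\omega_ne^{-t^2/8}.
\end{equation}
This is clear if $\phi(t)\le0$. Let $\phi(t)>0$. Then $t>T$. Moreover $a_nt<\frac\pi2$, since otherwise all $n$ factors of $\phi$ would be non-positive, and $n$ is odd. Put $\eta:=\sqrt{\cos(a_nt)}\le1-x_nt^2/4$ and $u_j:=|\cos(a_jt)|^{1/\omega_j}$. Then
$$\phi\le\prod_{j<n}(\eta u_j)^{\omega_j}\cdot\big(\eta^{1/\omega_n}\big)^{\omega_n}\le\eta\sum_{j<n}\omega_ju_j+\omega_n\eta^{1/\omega_n}.$$
Here $\eta^{1/\omega_n}\le e^{-t^2/8}$ and $U_1\le\sum_{j<n}\omega_ju_j\le U_0+U_1$. This gives \eqref{point}.

By Lemma \ref{lem3}, the integral over $\Omega$ of the last term in \eqref{point} satisfies
$$\omega_n\int_\Omega e^{-t^2/8}\,d\mu\le0.0423\,\omega_nx_1^3=0.0423\,\delta c^2\,\frac{y_1^3}{\kappa^2}.$$

For the first term let $y_*:=\max(\frac12,\frac49y_1)<1$ and $A:=\{j:y_j\ge y_*\}$. Every $j\in A$ is large. As $t$ runs through $\Omega$, the variable $\theta=a_jt$ covers $[\frac{3\pi}4,\pi]$, and it covers $[\frac{3\pi}4,\frac{5\pi}4]$ if $y_j\ge\frac{25}{36}y_1$. Since $x_n\ge\delta c/2$ and $t^{-p-1}\ge t^{-3}$ on $\Omega$, the $j$-th summand of $U_1$ contributes at least
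$$\delta c^2\int|\cos\theta|^\kappa\,\min\Big(\frac{y_j}{\theta^3},\frac1{8\theta}\Big)\,d\theta,$$
the integral being taken over the interval just named.

The minimum is at least $\pi^{-3}\min(y_j,1.23)$ for $\theta\le\pi$, and at least half of this for $\theta\le\frac{5\pi}4$. Further, $\sqrt\kappa\int_0^{\pi/4}\cos^\kappa\theta\,d\theta$ increases with $\kappa$, and it equals $\frac{3\pi}{16}+\frac12>1.089$ for $\kappa=4$. So the contribution is at least
$$0.035\,\delta c^2\kappa^{-1/2}\rho_j\min(y_j,1.23),$$
where $\rho_j=\frac32$ if $r_j:=y_j/y_1\ge\frac{25}{36}$, and $\rho_j=1$ otherwise. In both cases $\rho_jr_j\ge\frac32\cdot\frac{9r_j-4}5$, and therefore
$$\rho_j\min(y_j,1.23)\ge\tfrac32\min(y_1,1.23)\,\frac{y_j-y_*}{y_1-y_*}.$$
For $j\notin A$ we have $y_j\le y_*\kappa\omega_j$. Hence
$$\sum_{j\in A}(y_j-y_*)\ge\sum_{j=1}^n(y_j-y_*\kappa\omega_j)=\kappa(1-y_*).$$
The total contribution of the first term in \eqref{point} is thus at least $0.0525\,\delta c^2\sqrt\kappa\,Q$, where
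$$Q:=\min(y_1,1.23)\,\frac{1-y_*}{y_1-y_*}\ge0.9\,(2.03-y_1).$$
To see the last inequality, note that $Q=\frac{y_1}{2y_1-1}\ge2-y_1$ on $[1,\frac98]$ and $Q=1.8-0.8y_1$ on $[\frac98,1.23]$. For $y_1\ge1.23$ it reads $2.214/y_1+0.9y_1\ge2.811$, which follows from the arithmetic-geometric mean inequality.

\medskip
(v) \emph{Conclusion.} By (iv), \eqref{stab} and $\delta\le1$, we have $I(a)\ge h(c)+\delta c^2F(z,\kappa)$, where
$$F(z,\kappa):=0.0807z^2+0.047\sqrt\kappa\,(1.03-z)-0.0423\,\frac{(1+z)^3}{\kappa^2}.$$
In view of \eqref{loss}, it remains to check $F(z,\kappa)\ge L(\kappa)$ for $0\le z\le1.03$ and $\kappa\in(4,5]\cup(6,\infty)$. Both sides increase with $\kappa$. Using $(1+z)^3\le1+3z+4.03z^2$ and minimizing the resulting quadratics in $z$, we find
$$F(z,4)\ge0.057>L(5),\qquad F(z,6)\ge0.071>L(14).$$
This settles $\kappa\le14$. For $\kappa\ge14$ the sum of the first two terms of $F$ decreases in $z$ on $[0,1.03]$, so it is at least $0.0807\cdot1.03^2>0.0846$. The modulus of the third term is at most $0.36\,\kappa^{-2}<0.066\,\kappa^{-1/2}$. Hence $I(a)\ge h(\frac1{2m})$, which proves part c). \hfill$\Box$

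\medskip
\noindent{\bf Remark.} The upper Khintchine constants for fixed $n$ and $2<p<3$ are not covered here. A Fourier formula is available in that range as well, but step (ii) uses the concavity of $y^{p/2}$.

\end{document}
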